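\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\spr}{\operatorname{sp}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\Rc}{R_{\mathrm{c}}}

\begin{document}
\title{Sharp Stability of Directed Information Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quinn, Kiyavash, and Coleman proved that the directed information graph of a positive, strictly causal network is its unique minimal generative model graph. In other words, edges of weight zero can be deleted together at no cost. We determine what happens when the weights are small but nonzero, and when positivity fails. For $m$ uniformly positive processes of Markov order $l$, we bound the divergence caused by deleting edges in terms of their weights, uniformly in the horizon. For each $l$ we find the best constant up to a factor independent of $m$. We also find the optimal exponent for every number of deleted edges and every H\"older power. The largest safe threshold for edge weights decays in $m$ at a rate given by a Chernoff information if $l=1$, and by $l-1$ times a Kullback--Leibler divergence if $l\ge2$. Without positivity, we give a necessary and sufficient condition on the support for the two graphs to agree. For networks with unbounded memory, we obtain the exact growth rate of the best constant in closed form.
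\end{abstract}

\section{Introduction}
\IEEEPARstart{N}{etworks} of neurons, genes, and social media accounts are often reconstructed from time-series one edge at a time. Each ordered pair of processes receives a weight, the directed information from one to the other given all remaining processes. Pairs of negligible weight are discarded, and the graph that remains is read as a model of the dynamics. This reading needs justification, because each edge was tested with all other edges still in place. Quinn, Kiyavash, and Coleman \cite{QKC} supplied one. If the joint law is positive and strictly causal, all edges of weight zero can be deleted without changing the law, and the resulting graph is the unique minimal one with that property.

Consider an experimenter who records many neurons and relies on this theorem. She meets two difficulties. First, estimated weights are rarely zero, so she deletes those below a threshold. If two inputs of a neuron carry nearly the same signal, both have small weight, and deleting both loses the signal. The theorem does not say how low the threshold must be, or whether it must shrink as the recording gets longer. Second, a neuron cannot fire during its refractory period, so the law is not positive.

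\subsection{Our Contribution}
We replace the theorem of \cite{QKC} by an inequality and show that the inequality is optimal. Suppose that $m$ processes have Markov order $l$ and transition probabilities bounded below. Delete $k\ge2$ edges into one process. Let $W$ be their total weight and $\Delta$ the resulting divergence, both per unit time. For every $s\ge1$ we prove $\Delta^s\le CW$, with $C$ independent of the horizon. The best constant satisfies
\[
\log C=kl\,\Rc+(m-k)(l-1)\,R_{s/(s-1)}+O(l\log k+\log m),
\]
where $\Rc$ is an explicit Chernoff information and $R_\lambda$ an explicit R\'enyi divergence (Theorem~\ref{thm:main}). The case $W=0$ is the theorem of \cite{QKC}. For $s=1$ and each $l$, we determine the worst case over all graphs up to a constant factor (Theorem~\ref{thm:graph}). We also obtain the exact exponent of the largest safe threshold (Corollary~\ref{cor:thr}).

We then remove positivity. Theorem~\ref{thm:support} characterizes the supports on which the equivalence holds. Theorem~\ref{thm:overlap} shows that a weak local condition already forces every minimal model to have the same ancestor relation as the directed information graph. Finally, Theorem~\ref{thm:rate} drops the Markov assumption and gives the exact growth rate of the best constant in the horizon, for every $m$ and $k$.

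\subsection{Organization}
Section~\ref{sec:back} fixes notation. Section~\ref{sec:pos} treats positive Markov networks, Section~\ref{sec:supp} general supports, and Section~\ref{sec:mem} unbounded memory. Section~\ref{sec:concl} states what remains open. The longer proofs are deferred to the appendices.

\subsection{Related Work}
\subsubsection{Directed information graphs}
These graphs were introduced in \cite{QCKH,AM}. The equivalence theorem of \cite{QKC} builds on Eichler's equivalence of the pairwise and local Granger-causal Markov properties \cite{Eichler}, which he proved under a measurable separability condition. Both results concern weights that vanish exactly. The approximations studied in \cite{QKC,QPK} use the directed information of whole parent sets, rather than the weights of single edges.

\subsubsection{The intersection property}
The equivalence is an instance of the intersection property of conditional independence. For three random variables, this property is governed by the connectivity of the support \cite{GK,Fink,Peters}; see \cite{Boege} for a survey. Theorem~\ref{thm:support} adapts that idea to networks in which the support of the target is also prescribed. The closest work on approximate versions is by Kenig \cite{Kenig}, who showed that no finite constant makes the intersection property stable over all positive distributions. Some quantitative hypothesis is therefore necessary. The perturbation argument of Holley and Stroock \cite{HS}, applied to whole trajectories, gives a constant exponential in $m$ times the horizon. We know of no earlier horizon-free bound, and of no earlier determination of the optimal constant.

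\subsubsection{Paths and agreement}
Our upper bound is a canonical path argument in the style of \cite{DS}, with a random path that is built causally. Its layer-by-layer refinement resembles the chains of indistinguishable executions used in distributed computing \cite{FL}. The extremal networks of Section~\ref{sec:mem} perform approximate agreement over lossy links. That problem was studied, for a different measure of disagreement, by Fraigniaud, Patt-Shamir, and Rajsbaum \cite{FPR}.

\section{Background}\label{sec:back}
\subsection{Notation and Information-Theoretic Definitions}
\begin{itemize}
\item There are $m$ processes with finite alphabet $\sfX$ and horizon $n$. Process $j$ has value $X_{j,t}$ at time $t$. For $B\subseteq[m]=\{1,\dots,m\}$, let $X_B^t$ be the history of the processes in $B$ up to time $t$. We omit $B$ when $B=[m]$, and write $-j$ for $[m]\setminus\{j\}$. Logarithms are natural and $\|\cdot\|$ is the Euclidean norm.

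\item All laws are \emph{strictly causal}, meaning that
\[
P(x^n)=\prod_{t=1}^n\prod_{j=1}^m K_{j,t}(x_{j,t}\mid x^{t-1})
\]
for some transition kernels $K_{j,t}$.

\item Fix a \emph{target} $i$ and a set $N\subseteq[m]\setminus\{i\}$ of \emph{deleted} processes. Put $k=|N|$. The set $A=[m]\setminus N$ of \emph{retained} processes contains $i$. Define
\[
\Delta_i(N)=\frac1n\sum_{t=1}^n \I(X_{i,t};X_N^{t-1}\mid X_A^{t-1}),\qquad
w_{ji}=\Delta_i(\{j\}),\qquad W_i(N)=\sum_{j\in N}w_{ji}.
\]
Thus $nw_{ji}$ is the directed information from process $j$ to process $i$, causally conditioned on the others. The \emph{directed information graph} has the edge $j\to i$ iff $w_{ji}>0$.

\item For a directed graph $G$, let $A_i$ consist of $i$ and its parents, and let $N_i=[m]\setminus A_i$. The law $P_G=\prod_{i,t}P(x_{i,t}\mid x_{A_i}^{t-1})$ satisfies
\begin{equation}\label{eq:div}
\tfrac1n\D(P\|P_G)=\sum_i\Delta_i(N_i).
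\end{equation}
The graph is \emph{generative} if this vanishes. It is a \emph{minimal generative model graph} if, in addition, its parent sets have the least possible cardinalities.

\item For a fixed time $t$, write $F=K_{i,t}(\cdot\mid X^{t-1})$, $\bar F=\E[F\mid X_A^{t-1}]$, and $F_j=\E[F\mid X_{-j}^{t-1}]$. Then
\begin{equation}\label{eq:var}
\I(X_{i,t};X_N^{t-1}\mid X_A^{t-1})=\E\,\D(F\|\bar F)\le \E\,\D(F\|F')
\end{equation}
for every law $F'$ that is a function of $X_A^{t-1}$.

\item For laws $\mu,\nu$ we use the standard bounds
\begin{equation}\label{eq:kl}
\max\big\{\tfrac12\|\mu-\nu\|^2,\ \|\sqrt\mu-\sqrt\nu\|^2\big\}\le \D(\mu\|\nu)\le\sum_y\frac{(\mu(y)-\nu(y))^2}{\nu(y)}.
\end{equation}

\item Under a product law $\mu$, a function $f$ has an orthogonal decomposition $\sum_S f_S$, where $f_S$ depends only on the coordinates in $S$ and has mean zero in each of them \cite{ES}. If each $g_j$ does not depend on coordinate $j$, then
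\begin{equation}\label{eq:es}
\Var_\mu f\le\calE_\mu(f):=\sum_S|S|\,\E_\mu f_S^2\le\sum_j\E_\mu(f-g_j)^2.
\end{equation}
\end{itemize}

\subsection{The Equivalence Theorem}
Conditioning reduces entropy, so $\Delta_i(N)$ is nondecreasing in $N$. Every generative graph therefore contains the directed information graph. We say that the graphs \emph{agree} if the directed information graph is the unique minimal generative model graph. This happens exactly when it is generative, that is, when
\begin{equation}\label{eq:agree}
W_i(N)=0\ \Longrightarrow\ \Delta_i(N)=0\qquad\text{for all $i$ and $N$.}
\end{equation}
The main theorem of \cite{QKC} states that \eqref{eq:agree} holds for every positive, strictly causal law.

\section{Stability -- Positive Networks}\label{sec:pos}
Fix an integer $q\ge2$ and a number $0<\alpha<1/q$. Implied constants in this section depend only on $q$, $\alpha$, and the power $s$ below, unless stated otherwise.

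\begin{assumption}\label{as:pos}
The alphabet is $\sfX=\{0,\dots,q-1\}$. Each $K_{j,t}(y\mid x^{t-1})$ is at least $\alpha$ and depends only on the last $l\ge1$ time steps of $x^{t-1}$.
\end{assumption}

Let $\calP(m,l)$ be the set of all such laws, with arbitrary horizon. Stationarity is not assumed. Every positive law satisfies the assumption with $l=n$ and a suitable $\alpha$.

Put $a=1-(q-1)\alpha$ and $r=a/\alpha>1$. Let $V_b$ be the law with mass $a$ at the symbol $b$ and mass $\alpha$ at every other symbol, and let $V_b^M$ be its $M$-fold product. Define
\begin{align*}
\beta&=\sum_y\sqrt{V_0(y)V_1(y)}=2\sqrt{a\alpha}+(q-2)\alpha, & \Rc&=-\log\beta,\\
R_\lambda&=\frac1{\lambda-1}\log\sum_yV_0(y)^\lambda V_1(y)^{1-\lambda}, & \omega_k&=\sum_{y\in\sfX^k}\min\{V_0^k(y),V_1^k(y)\}.
\end{align*}
So $\Rc$ is the Chernoff information between $V_0$ and $V_1$, and $R_\lambda$ is their R\'enyi divergence. The latter increases from $R_1=(a-\alpha)\log r$ to $R_\infty=\log r$, and $R_1>2\Rc>0$ by Jensen's inequality.

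For $y\in\sfX^k$, let $\zeta(y)$ be the number of zeros in $y$ minus the number of ones. With $U=\sqrt{V_0V_1}/\beta$,
\begin{equation}\label{eq:tilt}
V_0^k=\beta^kr^{\zeta/2}U^k,\qquad V_1^k=\beta^kr^{-\zeta/2}U^k.
\end{equation}
Under $U^k$, the statistic $\zeta$ is a symmetric random walk with steps in $\{0,\pm1\}$. By the local limit theorem, each of its values has probability $O(k^{-1/2})$, and $|\zeta|\le1$ has probability $\Theta(k^{-1/2})$. Hence
\begin{equation}\label{eq:omega}
\omega_k=\beta^k\,\E_{U^k}\,r^{-|\zeta|/2}=\Theta(\beta^k/\sqrt k).
\end{equation}

\subsection{The Optimal Constant}
For $s\ge1$, let $C_s(m,k,l)$ be the smallest constant such that
\[
\Delta_i(N)^s\le C_s(m,k,l)\,W_i(N)
\]
for all $P\in\calP(m,l)$, all $i$, and all $N$ of size $k$. Put $\lambda=s/(s-1)\in(1,\infty]$.

\begin{theorem}\label{thm:main}
For all $s\ge1$, $l\ge1$, and $2\le k\le m-1$,
\[
\log C_s(m,k,l)=kl\,\Rc+(m-k)(l-1)R_\lambda+O(l\log k+\log m).
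\]
\end{theorem}

The two terms have different causes. The deleted processes can carry a bit so redundantly that none of them matters on its own. The retained processes can signal that the deleted ones agree, so that conditioning on the signal makes them nearly duplicates. The theorem follows from two lemmas.

\begin{lemma}\label{lem:upper}
Under Assumption~\ref{as:pos}, for every $k\ge1$,
\[
\Delta_i(N)^s\le(8/\alpha)^s\,(2k+1)^{2sl}\,\omega_k^{-l}\,e^{(m-k)(l-1)R_\lambda}\,W_i(N).
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
There are $c_1,c_2>0$, depending only on $q$ and $\alpha$, with the following property. Let $k\ge2$, let $J\subseteq A$ be nonempty, and put $M=(m-k-|J|)(l-1)$. For every $\calT\subseteq\sfX^M$ there is a law in $\calP(m,l)$, with horizon $n=l+2$, such that for all $i\in J$ and $j\in N$,
\[
n\Delta_i(N)\ge c_1V_0^M(\calT),\qquad nw_{ji}\le c_2^{\,l}\,\beta^{kl}k^{-1/2}\,V_1^M(\calT).
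\]
\end{lemma}

The proofs are in Appendices~\ref{app:upper} and~\ref{app:lower}. Concatenating independent copies of the law in Lemma~\ref{lem:lower} leaves $\Delta_i$ and $w_{ji}$ unchanged, so the lower bound also holds for arbitrarily long horizons.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Lemma~\ref{lem:upper} and \eqref{eq:omega}. For the lower bound, apply Lemma~\ref{lem:lower} with $J=\{i\}$. It suffices to find $\calT$ with
\begin{equation}\label{eq:level}
V_0^M(\calT)^s/V_1^M(\calT)\ge(2M+1)^{1-s}e^{MR_\lambda},
\end{equation}
because $MR_\lambda=(m-k)(l-1)R_\lambda+O(l)$. For $s=1$, take $\calT=\{0\}^M$. For $s>1$, note that $V_0^M/V_1^M$ is constant on each level set $\calT_z$ of $\zeta$. Therefore
\[
\sum_{z=-M}^{M}V_0^M(\calT_z)^\lambda\, V_1^M(\calT_z)^{1-\lambda}=e^{(\lambda-1)MR_\lambda},
\]
with empty level sets omitted. Raising the largest term to the power $s-1=1/(\lambda-1)$ gives \eqref{eq:level}.
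\end{IEEEproof}

We next consider whole graphs. Let $C(m,l)$ be the smallest constant such that
\begin{equation}\label{eq:graph}
\tfrac1n\D(P\|P_G)\le C(m,l)\sum_{j\ne i:\ (j\to i)\notin G}w_{ji}
\end{equation}
for all $P\in\calP(m,l)$ and all graphs $G$. By \eqref{eq:div}, $C(m,l)=\max_kC_1(m,k,l)$.

\begin{theorem}\label{thm:graph}
For $m\ge3$,
\[
C(m,1)=\Theta\big(e^{m\Rc}/\sqrt m\big),\qquad C(m,l)=r^{m(l-1)}e^{O(l)}\quad(l\ge2).
\]
If $l=1$ and the directed information graph has in-degree at most $d\ge1$, then \eqref{eq:graph} holds with a constant $O(e^{d\Rc}/\sqrt d)$, whatever the number of processes.
\end{theorem}

The proof is in Appendix~\ref{app:graph}.

\subsection{Thresholded Graphs}
Let $G_\tau$ contain the edges with $w_{ji}>\tau$. Fix $l$ and $\delta>0$. Let $\tau^*(m)$ be the supremum of those $\tau$ for which $\frac1n\D(P\|P_{G_\tau})\le\delta$ for every $P\in\calP(m,l)$.

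\begin{corollary}\label{cor:thr}
For every $\delta>0$,
\[
\lim_{m\to\infty}-\frac1m\log\tau^*(m)=\begin{cases}\Rc,&l=1,\\(l-1)R_1,&l\ge2.\end{cases}
\]
\end{corollary}

\begin{IEEEproof}
Since $R_1>2\Rc$, the claimed limit is $\max\{l\Rc,(l-1)R_1\}$. By \eqref{eq:div} and Lemma~\ref{lem:upper}, for fixed $s$ and $l$,
\[
\big(\tfrac1n\D(P\|P_{G_\tau})\big)^s\le\tau\exp\big(m\max\{l\Rc,(l-1)R_\lambda\}+O(\log m)\big).
\]
Letting $m\to\infty$ and then $s\to\infty$ bounds the upper limit.

For the lower limit, use Lemma~\ref{lem:lower} with $|J|$ a constant larger than $2\delta(l+2)/c_1$. If $l=1$, take $k=m-|J|$, so that $M=0$, and let $\calT$ be the whole one-point space. If $l\ge2$, take $k=2$ and $\calT=\{\zeta\ge(a-\alpha)M-2\sqrt M\}$. Chebyshev's inequality gives $V_0^M(\calT)\ge3/4$, and \eqref{eq:tilt} gives $V_1^M(\calT)\le e^{-MR_1}r^{2\sqrt M}$. In both cases all edges from $N$ to $J$ have weight at most $\exp(-m\max\{l\Rc,(l-1)R_1\}+o(m))$. Any graph that omits them has divergence per unit time greater than $\delta$.
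\end{IEEEproof}

\begin{remark}
The corollary separates two algorithms of \cite{QKC} that have the same output when $\tau=0$. Algorithm~2 there, run with threshold $\tau$, returns $G_\tau$ and needs an exponentially small threshold. Algorithm~1 removes a process from the conditioning set as soon as it is deleted. By the chain rule, its divergence per unit time is at most $m(m-1)\tau$.
\end{remark}

\section{Equivalence -- General Supports}\label{sec:supp}
We now allow the kernels to vanish. Call a history $h=x^{t-1}$ \emph{possible} if it has positive probability, and let $S_{j,t}(h)$ be the support of $K_{j,t}(\cdot\mid h)$. The following notions depend only on the support of $P$.
\begin{itemize}
\item Two possible histories are \emph{$j$-adjacent} if they differ at most in process $j$.
\item An edge $j\to i$, with $j\ne i$, is \emph{forced} if $S_{i,t}$ differs on two $j$-adjacent histories for some $t$.
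\item An \emph{$N$-fiber at time $t$} is the set of all possible histories $x^{t-1}$ that share one value of $x_A^{t-1}$. It is \emph{connected} if any two members are joined by a chain of $j$-adjacencies with $j\in N$.
\end{itemize}
By \eqref{eq:var}, $\Delta_i(N)=0$ iff every $K_{i,t}$ is constant on every $N$-fiber at time $t$. In particular, $w_{ji}=0$ iff every $K_{i,t}$ takes equal values on $j$-adjacent histories. Forced edges thus belong to the directed information graph.

\subsection{A Necessary and Sufficient Condition}
\begin{theorem}\label{thm:support}
Let $\mathcal S$ be the support of a strictly causal law. The following are equivalent.
\begin{enumerate}
\item The graphs agree for every strictly causal law with support $\mathcal S$.
\item Whenever no edge from $N$ to $i$ is forced, $X_{i,t}$ has only one possible value on each disconnected $N$-fiber at time $t$, for all $t$.
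\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Assume 2) and let $W_i(N)=0$. No edge from $N$ to $i$ is forced, and $K_{i,t}$ is constant on each component of each $N$-fiber. On a disconnected fiber it is a fixed point mass. Hence $\Delta_i(N)=0$, which proves \eqref{eq:agree}.

Suppose that 2) fails for $i$, $N$, $t$, and a fiber $\Phi$. Let every kernel be uniform on its prescribed support. This law has support $\mathcal S$, and $W_i(N)=0$ because no edge from $N$ to $i$ is forced. If $S_{i,t}$ is not constant on $\Phi$, then $\Delta_i(N)>0$. Otherwise $S_{i,t}$ is a fixed set with at least two elements. On one component of $\Phi$, replace $K_{i,t}$ by a nonuniform law on that set. This preserves $\mathcal S$ and $W_i(N)=0$, and makes $\Delta_i(N)>0$.
\end{IEEEproof}

\subsection{A Local Condition}
The next assumption can be checked one kernel at a time. It says that the other processes can never send a bit to process $j$ in one step with zero error.

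\begin{assumption}\label{as:overlap}
For all $j$ and $t$, $S_{j,t}(h)\cap S_{j,t}(h')\ne\emptyset$ whenever $h$ and $h'$ are possible and share the history of process $j$.
\end{assumption}

It holds, for example, if a neuron can always stay silent. Let $\bar A_i$ be the smallest set that contains $i$ and its parents in the directed information graph, and that contains the tail of every forced edge whose head it contains.

\begin{theorem}\label{thm:overlap}
Under Assumption~\ref{as:overlap}, the parents of $i$ in any minimal generative model graph lie in $\bar A_i$. Consequently, all minimal generative model graphs have the same ancestor relation as the directed information graph. If no edge is forced, the graphs agree.
\end{theorem}

The proof is in Appendix~\ref{app:overlap}. The last statement covers refractory periods, since these restrict a process only through its own past. Assumption~\ref{as:overlap} alone does not make the graphs agree, as the following example shows.

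\begin{example}
Let $m=4$ and $n=3$, with all variables independent fair bits apart from two changes. If $X_{1,1}\ne X_{2,1}$, set $X_{3,2}=0$. If $X_{3,2}=1$, let $X_{4,3}$ equal $X_{1,1}$ with probability $3/4$. The symbol $0$ is always possible, so Assumption~\ref{as:overlap} holds. Here $w_{14}=w_{24}=0$, and process $4$ has the two minimal parent sets $\{1,3\}$ and $\{2,3\}$.
\end{example}

\section{Stability -- Unbounded Memory}\label{sec:mem}
When $m$ is fixed and $l$ grows, the error term in Theorem~\ref{thm:main} has the same order as the main term. We now give a result that is exact in this regime. It uses two parameters, $\rho>1$ and $\sigma>1$, in place of $\alpha$. The memory is unrestricted. The alphabets are arbitrary finite sets, and may depend on the process and the time.

\begin{assumption}\label{as:rho}
\emph{(a)} For each $j\in N$ and $t$ there is a kernel $u_{j,t}$, depending only on the past of process $j$, such that for all $x^{t-1}$,
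\[
\sum_{y:\,u_{j,t}(y\mid x_j^{t-1})>0}\frac{u_{j,t}(y\mid x_j^{t-1})^2}{K_{j,t}(y\mid x^{t-1})}\le\rho.
\]
\emph{(b)} For each $j\in A$, $t$, and $y$, we have $K_{j,t}(y\mid h)\le\sigma K_{j,t}(y\mid h')$ whenever $h_A=h'_A$.
\end{assumption}

Every positive law satisfies this assumption for some $\rho$ and $\sigma$. Positivity is not required, however: (a) holds as soon as one fixed symbol always has probability at least $1/\rho$.

\begin{theorem}\label{thm:rate}
Let $2\le k\le m-1$ and $n\ge3$. Let $C_n$ be the smallest constant such that $\Delta_i(N)\le C_nW_i(N)$ for all laws of horizon $n$ that satisfy Assumption~\ref{as:rho}. Then
\[
C_n=\Theta\Big(\big(\sigma^{m-k-1}\,\Gamma\big)^n\Big),\qquad \Gamma=\frac{k\rho^{k-1}-1}{k-1},
\]
with implied constants depending only on $m,k,\rho,\sigma$. The same holds if only positive laws are allowed.
\end{theorem}

The proof is in Appendix~\ref{app:rate}.

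\section{Conclusion and Future Directions}\label{sec:concl}
The equivalence of directed information graphs and minimal generative model graphs is stable uniformly in the horizon when the memory is bounded. The price of that stability is exponential in the size of the network, with the exponents found above. When positivity fails, the equivalence is governed by the connectivity of the fibers of the support.

Two questions remain. We have not determined $\lim_{l\to\infty}l^{-1}\log C(m,l)$, if it exists, for fixed $m$, $q$, and $\alpha$. Theorem~\ref{thm:graph} gives this rate only up to an additive constant independent of $m$, and the exact answer in Theorem~\ref{thm:rate} concerns a different class. Also, our extremal networks have time-dependent kernels. The upper bounds apply to stationary networks, but we have not proved matching lower bounds within that subclass.

\appendices

\section{Proof of Lemma~\ref{lem:upper}}\label{app:upper}
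We first show that $V_0,V_1$ is the extremal pair of laws.

\begin{lemma}\label{lem:pair}
Let $\mu_j,\nu_j$, $j\in[k]$, be laws on $\sfX$ with all masses at least $\alpha$. Then $\mu_j\le r\nu_j$, and for $1<\lambda<\infty$,
\[
\sum_y\mu_j(y)^\lambda\nu_j(y)^{1-\lambda}\le e^{(\lambda-1)R_\lambda}.
\]
The product laws $\mu$ and $\nu$ satisfy $\sum_y\min\{\mu(y),\nu(y)\}\ge\omega_k$.
\end{lemma}

\begin{IEEEproof}
All masses lie in $[\alpha,a]$, which gives the first claim. Each of the laws is a mixture of the $V_b$. The sum in the second claim is jointly convex, and the sum in the third is jointly concave. So it suffices to consider the case in which every $\mu_j$ and $\nu_j$ is some $V_b$. The second claim is then immediate. If $\mu_j\ne\nu_j$ for exactly $d$ indices, the third sum equals $\omega_d$, and $\omega_d\ge\omega_k$ by data processing.
\end{IEEEproof}

Fix $t\ge2$; the terms with $t=1$ vanish. Put $d=\E\,\D(F\|\bar F)$ and $d_j=\E\,\D(F\|F_j)$. Let $t_0=\max\{1,t-l\}$ and $L=t-t_0\le l$.

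\subsection{A Random Path}
We construct the retained history $X_A^{t-1}$ together with a path $Z_0,\dots,Z_T$ of histories for the processes in $N$. Each link of the path has a deterministic label. The ends of a link with label $j\in N$ differ at most in process $j$. The ends of a link with label $0$ agree from time $t_0$ on.

Draw $X_A^{t_0}$ from $P$. Given it, draw two independent samples from the conditional law of $X_N^{t_0-1}$. They form a path with one link, labeled $0$.

For $v=t_0,\dots,t-1$, let the current path consist of histories $z_0,z_1,\dots$ up to time $v-1$, and put $\mu_p=\bigotimes_{j\in N}K_{j,v}(\cdot\mid X_A^{v-1},z_p)$. Given everything so far, draw the following independently:
\begin{enumerate}
\item for each vertex, $Y_p$ from $\mu_p$;
\item for each link, $Y'_p$ from the law proportional to $\min\{\mu_p,\mu_{p+1}\}$;
\item if $v>t_0$, the vector $X_{A,v}$ from $\bigotimes_{j\in A}K_{j,v}(\cdot\mid X_A^{v-1},z_0)$.
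\end{enumerate}
Replace the link from $z_p$ to $z_{p+1}$ by
\[
(z_p,Y_p)\leadsto(z_p,Y'_p)\to(z_{p+1},Y'_p)\leadsto(z_{p+1},Y_{p+1}).
\]
Each wavy arrow stands for $k$ links that exchange the coordinates one at a time in a fixed order, each labeled by its coordinate. The middle link keeps the old label. Repeated vertices are allowed, so the final path has exactly $T=(2k+1)^L$ links.

The construction has two properties.

First, $(X_A^{t-1},Z_0)$ has law $P$, by strict causality. The joint mass function of $(X_A^{t-1},Z_0,Z_T)$ is $P(x_A,z_0)$ times a function of $(x_A,z_T)$. Hence $Z_0$ and $Z_T$ are conditionally independent given $X_A^{t-1}$.

Second, at every step, the vector appended to $z_p$ in any new vertex has conditional law at most $\omega_k^{-1}\mu_p$. Indeed, it takes some coordinates from $Y_p$ and the others from $Y'_{p-1}$ or from $Y'_p$. The latter vector is independent of $Y_p$ and has law at most $\omega_k^{-1}\mu_p$ by Lemma~\ref{lem:pair}, and $\mu_p$ is a product law.

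\subsection{Change of Measure}
Put $\Xi=\omega_k^{-l}e^{(m-k)(l-1)R_\lambda}$. We claim that for every index $p$ of the final path and every function $\phi$ with values in $[0,1]$,
\begin{equation}\label{eq:com}
\big(\E\,\phi(X_A^{t-1},Z_p)\big)^s\le\Xi\;\E_P\,\phi(X^{t-1}).
\end{equation}
At each stage, the truncation of $Z_p$ is a vertex of the current path in a deterministic position. Let $\tilde\E$ refer to the modified construction in which step 3) uses that truncation in place of $z_0$. In the modified construction the retained symbols follow their true kernels given $(X_A,Z_p)$. Multiplying the bounds of the second property over the $L$ steps shows that $(X_A^{t-1},Z_p)$ then has law at most $\omega_k^{-L}P$.

The likelihood ratio $\Lambda$ of the original construction to the modified one is a product of $(m-k)(L-1)$ ratios of kernels. For $s>1$, successive conditioning and Lemma~\ref{lem:pair} give $\tilde\E\Lambda^\lambda\le e^{(\lambda-1)(m-k)(l-1)R_\lambda}$. Therefore
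\begin{align}
(\E\phi)^s=(\tilde\E[\Lambda\phi])^s&\le(\tilde\E\Lambda^\lambda)^{s/\lambda}\,\tilde\E\phi^s\label{eq:c1}\\
&\le e^{(m-k)(l-1)R_\lambda}\,\tilde\E\phi,\label{eq:c2}
\end{align}
where \eqref{eq:c1} is H\"older's inequality, and \eqref{eq:c2} uses $s(\lambda-1)=\lambda$ and $\phi\le1$. For $s=1$ the same bound follows from $\Lambda\le r^{(m-k)(l-1)}$. Since $\tilde\E\phi\le\omega_k^{-l}\E_P\phi$, this proves \eqref{eq:com}.

\subsection{Summing Along the Path}
Write $F(Z_p)$ for the kernel evaluated at $(X_A^{t-1},Z_p)$. By the Markov assumption, $F$ does not change across the link with label $0$. Across a link with label $j$, the function $F_j$ does not change. Let $\phi_j=\frac12\|F-F_j\|^2\in[0,1]$, so that $\E_P\phi_j\le d_j$ by \eqref{eq:kl}. For a link with label $j$, \eqref{eq:com} gives
\[
\E\|F(Z_p)-F(Z_{p+1})\|^2\le4\E\phi_j(Z_p)+4\E\phi_j(Z_{p+1})\le8(\Xi d_j)^{1/s}.
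\]
Consequently,
\begin{align}
d&\le\alpha^{-1}\E\|F-\bar F\|^2\label{eq:s1}\\
&\le\alpha^{-1}\E\|F(Z_0)-F(Z_T)\|^2\label{eq:s2}\\
&\le8\alpha^{-1}T^2\Big(\Xi\sum_{j\in N}d_j\Big)^{1/s},\label{eq:s3}
\end{align}
where \eqref{eq:s1} uses \eqref{eq:kl}, \eqref{eq:s2} uses the conditional independence of $Z_0$ and $Z_T$, and \eqref{eq:s3} is the Cauchy--Schwarz inequality along the path. Raise this to the power $s$, average over $t$, and apply Jensen's inequality.\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:lower}}\label{app:lower}
Variables that we do not specify are independent and uniform. The processes in $A\setminus J$ emit $M$ symbols at times $3,\dots,l+1$, which we call the \emph{signal}. We will define a bit $b$ as a function of the deleted processes at times $2,\dots,l+1$. At time $n=l+2$, each process in $J$ has law $V_b$ if the signal lies in $\calT$, and is uniform otherwise. Only time $n$ contributes to $\Delta_i(N)$ and $w_{ji}$ for $i\in J$.

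If $b_j$ is any bit that is a function of the processes other than $j$, then \eqref{eq:var} gives
\begin{equation}\label{eq:piv}
nw_{ji}\le P(\text{signal}\in\calT,\ b\ne b_j)\log r.
\end{equation}
We will also have disjoint events $E_0,E_1$, each of probability at least some $p_0=p_0(q,\alpha)>0$, with the following properties. The bit $b$ equals $0$ on $E_0$ and $1$ on $E_1$. The law of $X_A^{n-1}$ is the same given either event, and under it the signal has law $V_0^M$. Since $\|V_0-\nu\|^2+\|V_1-\nu\|^2\ge\frac12\|V_0-V_1\|^2$ for every $\nu$, \eqref{eq:kl} then gives
\[
n\Delta_i(N)\ge\tfrac12\E\|F-\bar F\|^2\ge\tfrac14p_0\|V_0-V_1\|^2\,V_0^M(\calT).
\]
This is the first assertion of the lemma. It remains to complete the construction and to bound \eqref{eq:piv}.

\subsection{The Case $2\le k\le4$}
Say $1,2\in N$. The signal has law $V_0^M$ if $X_{1,2}=X_{2,2}$, and law $V_1^M$ otherwise. Let $b=1\{X_{1,2}\ne0\}$ and $E_c=\{X_{1,2}=X_{2,2}=c\}$ for $c=0,1$. These events have probability $q^{-2}$. Take $b_1=1\{X_{2,2}\ne0\}$, and $b_j=b$ for $j\ne1$. Then \eqref{eq:piv} is at most $V_1^M(\calT)\log r$. This suffices because $k\le4$.

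\subsection{The Case $k\ge5$}
Say $1\in N$, and let $H=1\{X_{1,1}\ne0\}$. At time $2$, every process in $N$ has law $V_H$. Put $\zeta_1=\zeta(X_{N,2})$ and $\hat H=1\{\zeta_1<0\}$. At times $3,\dots,l+1$, every process in $N$ has law $V_{\hat H}$. Let $\zeta_2$ be the value of $\zeta$ on these $k(l-1)$ symbols. The signal has law $V_0^M$ if $|\zeta_1|\ge5$, and law $V_1^M$ otherwise. Set
\[
b=\begin{cases}\hat H,&|\zeta_1|\ge3,\\1\{\zeta_2<0\},&|\zeta_1|\le2.\end{cases}
\]
All kernels have memory at most $l$. Take $E_0=\{\zeta_1\ge5\}$ and $E_1=\{\zeta_1\le-5\}$. Each has probability at least $q^{-1}V_0^k(\zeta\ge5)$. This is positive for $k\ge5$ and tends to $q^{-1}$, so it is bounded below.

Let $b_j$ be the value of $b$ after the history of process $j$ is replaced by zeros. The replacement changes $\zeta_1$ by at most $2$ and $\zeta_2$ by at most $2(l-1)$. If $|\zeta_1|\ge5$, then $b=b_j=\hat H$. The same is true if $(-1)^{\hat H}\zeta_2>2(l-1)$, because either branch of the definition then returns $\hat H$, both before and after the replacement. Thus $b\ne b_j$ implies
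\[
|\zeta_1|\le4\qquad\text{and}\qquad(-1)^{\hat H}\zeta_2\le2(l-1).
\]
By \eqref{eq:tilt} and the local limit theorem, the first event has probability $O(\beta^k/\sqrt k)$. Given the history up to time $2$, the second has probability at most $r^{l-1}\beta^{k(l-1)}$, again by \eqref{eq:tilt}. On the first event, the signal has conditional law $V_1^M$ and is conditionally independent of $\zeta_2$. Substituting in \eqref{eq:piv} completes the proof.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:graph}}\label{app:graph}
\subsection{The Case $l\ge2$}
Since $l-1\ge l/2$, Lemma~\ref{lem:upper} gives
\[
C_1(m,k,l)\le\frac8\alpha\Big[(2k+1)^2\omega_k^{-1}r^{-k/2}\Big]^l\,r^{m(l-1)}.
\]
The bracket is bounded in $k$, by \eqref{eq:omega} and $\log r>2\Rc$. For the lower bound, apply Lemma~\ref{lem:lower} with $k=2$, $J=\{i\}$, and $\calT=\{0\}^M$. It gives $C(m,l)\ge c_1r^{(m-3)(l-1)}/(2c_2^{\,l})$.

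\subsection{The Case $l=1$}
Lemma~\ref{lem:lower} with $k=m-1$ and $M=0$ gives $C(m,1)\ge c_1\beta^{-k}/(c_2\sqrt k)$, which is the lower bound.

For the upper bound, let $\mu,\mu'$ be product laws on $\sfX^\kappa$, $\kappa\ge1$, whose factors have masses at least $\alpha$. Let $\pi$ be the law proportional to $\min\{\mu,\mu'\}$, and decompose $\phi=\pi/\mu$ as $\sum_S\phi_S$ under $\mu$. Lemma~\ref{lem:pair} gives $\E_\mu\phi^2\le\omega_\kappa^{-1}$. Also
\[
\E_\mu\phi_S^2\le\sum_{y_S}\frac{\pi(y_S)^2}{\mu(y_S)}\le\alpha^{-|S|}.
\]
Choose $\epsilon=\epsilon(q,\alpha)>0$ so small that $\sum_{e\le\epsilon\kappa}\binom\kappa e\alpha^{-e}\le\beta^{-\kappa/2}$ for all $\kappa$. Splitting the sum at $|S|=\epsilon\kappa$ gives
\[
\sum_{S\ne\emptyset}\frac{\E_\mu\phi_S^2}{|S|}\le\beta^{-\kappa/2}+\frac1{\epsilon\kappa\,\omega_\kappa}=:\Theta_\kappa=O(\beta^{-\kappa}/\sqrt\kappa).
\]
By Cauchy--Schwarz, $(\E_\pi f-\E_\mu f)^2\le\Theta_\kappa\calE_\mu(f)$ for every $f$. The same holds for $\mu'$, so
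\begin{equation}\label{eq:two}
(\E_\mu f-\E_{\mu'}f)^2\le2\Theta_\kappa\big(\calE_\mu(f)+\calE_{\mu'}(f)\big).
\end{equation}

Now fix $t\ge2$. Let $N'\subseteq N$ consist of those $j$ with $w_{ji}>0$, and put $\kappa=|N'|$. Changing any process in $N\setminus N'$ leaves $F$ unchanged. So if $\kappa=0$, then $\Delta_i(N)=0$. Otherwise, condition on $X_A^{t-1}$. Each coordinate $f$ of $F$ is then a function of $X_{N',t-1}$ alone. Given also $H=X_N^{t-2}$, this vector has a product law $\mu_H$. Let $H'$ be a conditionally independent copy of $H$. By \eqref{eq:es} and \eqref{eq:two},
\[
\Var f=\E\Var_{\mu_H}f+\tfrac12\E(\E_{\mu_H}f-\E_{\mu_{H'}}f)^2\le(1+2\Theta_\kappa)\,\E\,\calE_{\mu_H}(f).
\]
Sum over the coordinates of $F$ and average over $X_A^{t-1}$. Since $F_j$ does not depend on $X_{j,t-1}$, \eqref{eq:es} gives
\[
\E\|F-\bar F\|^2\le(1+2\Theta_\kappa)\sum_{j\in N'}\E\|F-F_j\|^2.
\]
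By \eqref{eq:kl}, $\Delta_i(N)\le2\alpha^{-1}(1+2\Theta_\kappa)W_i(N)$. Finally, $\kappa$ is at most the in-degree of $i$, and hence at most $m-1$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:overlap}}\label{app:overlap}
Put $A=\bar A_i$ and $N=[m]\setminus A$. We show by induction on $t$ that every $N$-fiber at time $t$ is connected. At $t=1$ there is only the empty history. Suppose that the claim holds at time $t$. No edge from $N$ to any $j\in A$ is forced, so $S_{j,t}$ is constant on each fiber for $j\in A$. A fiber at time $t+1$ is therefore a union of blocks
\[
\Big\{(h,y_A,y_N):\ y_N\in\prod_{j\in N}S_{j,t}(h)\Big\},
\]
where $y_A$ is fixed and $h$ ranges over a whole fiber at time $t$. Each block is a product set and is thus connected. Suppose that $h$ and $h'$ are $j$-adjacent, with $j\in N$. Assumption~\ref{as:overlap} supplies a common possible symbol for each process in $N\setminus\{j\}$, so their blocks contain $j$-adjacent elements. This completes the induction.

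We have $w_{ji}=0$ for $j\in N$. Hence, on possible histories, $K_{i,t}$ depends only on $x_A^{t-1}$. So does $S_{j,t}$ for each $j\in A$.

Let $B$ consist of $i$ and its parents in a minimal generative model graph. Let $h,h'$ be possible histories that agree on $A\cap B$. We build, one time step after another, a history $z$ of the processes in $N$ such that $(h_A,z)$ and $(h'_A,z)$ are both possible. At each step, Assumption~\ref{as:overlap} supplies the next symbols of $z$. The next symbols of $h_A$ and $h'_A$ remain possible, because their supports do not depend on the processes in $N$. The two new histories agree on $B$, so
\[
K_{i,t}(\cdot\mid h)=K_{i,t}(\cdot\mid h_A,z)=K_{i,t}(\cdot\mid h'_A,z)=K_{i,t}(\cdot\mid h').
\]
Thus $K_{i,t}$ depends only on the processes in $A\cap B$, and minimality gives $B\subseteq A$.

Every element of $\bar A_i\setminus\{i\}$ is an ancestor of $i$ in the directed information graph, and every generative graph contains that graph. The ancestor relations therefore coincide. If no edge is forced, $\bar A_i$ consists of $i$ and its parents, so the graphs agree.\hfill$\blacksquare$

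\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}
In this appendix, $c$ denotes positive constants that depend only on $m,k,\rho,\sigma$. For $g\in\mathbb R^N$, let $\bar g$ be the mean of its entries and put $\spr(g)=\sum_j(g_j-\bar g)^2$. Note that $\Gamma>1$.

\subsection{One Time Step}
\begin{lemma}\label{lem:step}
Let $\mu=\bigotimes_{j\in N}\mu_j$ and $u=\bigotimes_{j\in N}u_j$, where $\sum_yu_j(y)^2/\mu_j(y)\le\rho$. Call $g=(g_j)_{j\in N}$ \emph{admissible} if each $g_j$ is a function that does not depend on coordinate $j$.
\begin{enumerate}
\item Every admissible $g$ satisfies $\spr(\E_ug)\le\Gamma\,\E_\mu\spr(g)$.
\item Suppose that all $k$ sums equal $\rho$. For each $\theta\in\mathbb R^N$ there is an admissible $g$ with $\E_ug=\theta$ and $\E_\mu\spr(g)=\spr(\theta)/\Gamma$. It depends on the coordinates only through the ratios $u_j/\mu_j$, and it is identically $\theta$ if $\spr(\theta)=0$.
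\end{enumerate}
\end{lemma}

\begin{IEEEproof}
In part 1), put $\theta=\E_ug$. In both parts, subtract a constant so that $\sum_j\theta_j=0$. Let $\phi_j=u_j/\mu_j-1$ and $\phi_S=\prod_{j\in S}\phi_j$. The $\phi_S$ are orthogonal under $\mu$, with $\E_\mu\phi_S^2\le(\rho-1)^{|S|}$. Let $\theta_S$ be the average of $\theta_j$ over $j\in S$, with $\theta_\emptyset=0$. Define
\[
\psi_j=\theta_j\sum_{S\not\ni j}\phi_S+\sum_{S\ni j}\theta_S\,\phi_S.
\]
The coefficient of each $\phi_S$ in $\sum_j\psi_j$ is $\sum_j\theta_j=0$. For $1\le e\le k$ we have
\[
\sum_{|S|=e}|S|\,\theta_S^2=\frac1e\binom{k-2}{e-1}\|\theta\|^2=\frac1{k-1}\binom{k-1}{e}\|\theta\|^2.
\]
Therefore
\begin{equation}\label{eq:psi}
\sum_j\E_\mu\psi_j^2\le\sum_S(\rho-1)^{|S|}\Big(\sum_{j\notin S}\theta_j^2+|S|\,\theta_S^2\Big)=\Big(\rho^{k-1}+\frac{\rho^{k-1}-1}{k-1}\Big)\|\theta\|^2=\Gamma\|\theta\|^2.
\end{equation}
For admissible $g$, $\E_\mu[\psi_jg_j]=\theta_j\E_ug_j$. In part 1) this gives $\|\theta\|^2=\sum_j\E_\mu[\psi_j(g_j-\bar g)]$. The claim follows from Cauchy--Schwarz and \eqref{eq:psi}.

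For part 2), take $g_j=\Gamma^{-1}\sum_{S\not\ni j}(\theta_j-\theta_S)\phi_S$. Then $g_j-\bar g=\psi_j/\Gamma$, and \eqref{eq:psi} holds with equality. Moreover, $\E_u\phi_S=(\rho-1)^{|S|}$. The average of $\theta_S$ over the sets $S\not\ni j$ of any fixed positive size is $-\theta_j/(k-1)$. Hence $\E_ug_j=\theta_j$.
\end{IEEEproof}

\begin{lemma}\label{lem:poin}
Let $Q$ be a strictly causal law for the processes in $N$, with horizon $L$, that satisfies Assumption~\ref{as:rho}(a). If each $g_j$ does not depend on process $j$, then every $f$ satisfies
\[
\Var_Qf\le c\,\Gamma^L\sum_{j\in N}\E_Q(f-g_j)^2.
\]
\end{lemma}

\begin{IEEEproof}
Put $g_j^L=g_j$. Obtain $g_j^{v-1}$ from $g_j^v$ by averaging the symbols at time $v$ over $\bigotimes_{j'}u_{j',v}$. Each $u_{j',v}$ depends only on process $j'$, so $g_j^{v-1}$ still does not depend on process $j$. Let $\Sigma=\sum_j\E_Q(f-g_j)^2$. Applying Lemma~\ref{lem:step} conditionally on the past gives
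\[
\E_Q\spr(g^v)\le\Gamma^{L-v}\,\E_Q\spr(g^L)\le\Gamma^{L-v}\Sigma.
\]
Say $1\in N$. Condition on the history up to time $v-1$, and let $\mu$ be the product law of the next symbols. Then
\begin{align}
\E_\mu(g_1^v-g_1^{v-1})^2&=\Var_\mu g_1^v+(\E_\mu g_1^v-\E_ug_1^v)^2\nonumber\\
&\le\rho^k\Var_\mu g_1^v\label{eq:p1}\\
&\le\rho^k\sum_j\E_\mu(g_1^v-g_j^v)^2\le k\rho^k\,\E_\mu\spr(g^v),\label{eq:p2}
\end{align}
where \eqref{eq:p1} uses Cauchy--Schwarz and $\Var_\mu(u/\mu)\le\rho^k-1$, and \eqref{eq:p2} uses \eqref{eq:es}. Since $g_1^0$ is constant, the triangle inequality in $L^2(Q)$ gives
\[
\sqrt{\Var_Qf}\le\Big(1+\sqrt{k\rho^k}\sum_{v=1}^L\Gamma^{(L-v)/2}\Big)\sqrt\Sigma.
\]
Summing the geometric series proves the lemma.
\end{IEEEproof}

\subsection{Upper Bound}
Fix $t$. For $x=x^{t-1}$, write $P(x)=\nu(x)\gamma(x)$, where $\gamma$ is the product of the kernels of process $i$ and $\nu$ is the product of all other kernels. Let $\gamma_j=\prod_{v<t}P(x_{i,v}\mid x_{-j}^{v-1})$. Conditional laws given impossible histories are chosen arbitrarily. Define the vector-valued functions
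\[
f=\sqrt{\gamma F},\qquad f_j=\sqrt{\gamma_jF_j}.
\]
The function $f_j$ does not depend on process $j$. Both $\nu\gamma F$ and $\nu\gamma_jF_j$ are probability laws for $(X^{t-1},X_{i,t})$. Their divergence is the sum of the first $t$ terms of $nw_{ji}$. By \eqref{eq:kl},
\begin{equation}\label{eq:hel}
\sum_x\nu\,\|f-f_j\|^2\le nw_{ji}.
\end{equation}

Fix $x_A$, and let $Q$ be the product of the kernels of the processes in $N$. As a function of $x_N$, it is a law to which Lemma~\ref{lem:poin} applies. Also $\nu=Q\Lambda$, where $\Lambda$ is the product of the kernels of the processes in $A\setminus\{i\}$. Assumption~\ref{as:rho}(b) gives $\max_{x_N}\Lambda\le\sigma^{(m-k-1)t}\min_{x_N}\Lambda$. Put $\bar f(x_A)=\E_Qf$. Apply Lemma~\ref{lem:poin} to each coordinate of $f$, compare $\nu$ with $Q$ as in \cite{HS}, and sum over $x_A$. With \eqref{eq:hel}, this gives
\[
\sum_x\nu\,\|f-\bar f\|^2\le c\,(\sigma^{m-k-1}\Gamma)^t\,nW_i(N).
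\]
Write $\bar f=\|\bar f\|\,e$, where $e=e(x_A)$ is a unit vector. Since $\|f\|=\sqrt\gamma$, the triangle inequality gives $\sqrt\gamma\,\|\sqrt F-e\|\le2\|f-\bar f\|$. Next, Assumption~\ref{as:rho}(b) gives $F(y)\le\sigma\bar F(y)$. Therefore
\begin{align}
\E\,\D(F\|\bar F)&\le\E\sum_y\frac{\Var(F(y)\mid X_A^{t-1})}{\bar F(y)}\label{eq:u1}\\
&\le4\sigma\,\E\sum_y\Var\big(\sqrt{F(y)}\mid X_A^{t-1}\big)\label{eq:u2}\\
&\le4\sigma\,\E\|\sqrt F-e\|^2\le c\,(\sigma^{m-k-1}\Gamma)^t\,nW_i(N),\nonumber
\end{align}
where \eqref{eq:u1} uses \eqref{eq:kl} and omits symbols with $\bar F(y)=0$, and \eqref{eq:u2} uses the Lipschitz constant of $z\mapsto z^2$ on $[0,\sqrt{\sigma\bar F(y)}]$. Summing over $t\le n$ proves the upper bound.

\subsection{Lower Bound}
Variables that we do not specify are independent fair bits. Write $\xi_j=X_{j,1}$ for $j\in N$, and put $p=1/(1+\sigma)$. At each time $t=2,\dots,n-1$ the processes behave as follows.
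\begin{itemize}
\item Each $j\in N$ emits a blank with probability $1/\rho$. Otherwise it emits the whole history $X_N^{t-1}$ as one symbol. Condition (a) holds with equality when $u_{j,t}$ is the point mass at the blank.
\item Each $j\in A\setminus\{i\}$ emits a bit. The bit is $1$ with probability $\sigma p$ if all the $\xi_{j'}$ are equal, and with probability $p$ otherwise. There are $M=(m-k-1)(n-2)$ such bits.
\end{itemize}

Let $g_j^1=\xi_{j'}$, where $j'$ follows $j$ in a fixed cyclic order of $N$. Given $g^{t-1}$, define $g^t$ by part 2) of Lemma~\ref{lem:step}, applied to the symbols at time $t$ with $\theta=g^{t-1}$. We claim that $g_j^t$ is a function of $X_{N\setminus\{j\}}^t$. If all processes in $N\setminus\{j\}$ emit blanks at time $t$, then $g_j^t=\E_ug_j^t=g_j^{t-1}$, and the claim follows by induction. Otherwise one of them reveals $X_N^{t-1}$, and the claim follows from admissibility. By the lemma,
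\begin{equation}\label{eq:contract}
\E[\spr(g^{n-1})\mid\xi]\le k\,\Gamma^{-(n-2)}.
\end{equation}
If all the $\xi_j$ are equal, every $g_j^{n-1}$ equals their common value.

Let $f$ and $f_j$ be $\bar g^{\,n-1}$ and $g_j^{n-1}$, truncated to $[0,1]$. If all $M$ bits equal $1$, let $X_{i,n}=1$ with probability $p+(\sigma-1)pf$. Otherwise $X_{i,n}$ is a fair bit. On impossible histories, give $f$ any value in $[0,1]$. All these probabilities lie in $[p,1-p]$, so condition (b) holds.

Apply \eqref{eq:var} with the kernel in which $f_j$ replaces $f$. The two kernels differ only if the $\xi_j$ are not all equal and all $M$ bits are $1$. Given $\xi$, those bits are independent of $X_N$. So \eqref{eq:kl} and \eqref{eq:contract} give
\[
nW_i(N)\le c\,p^M\,\Gamma^{-(n-2)}.
\]
The events $\xi=(0,\dots,0)$ and $\xi=(1,\dots,1)$ each have probability $2^{-k}$, and $X_A^{n-1}$ has the same law given either. As in Appendix~\ref{app:lower}, $n\Delta_i(N)\ge c\,(\sigma p)^M$. Hence $C_n\ge c\,\sigma^M\Gamma^{n-2}$.

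To obtain a positive law, replace each nonblank symbol of a process in $N$ at times $2,\dots,n-1$ by a uniformly random nonblank symbol with probability $\epsilon$. Assumption~\ref{as:rho} still holds. Both $\Delta_i(N)$ and $W_i(N)$ are continuous as $\epsilon\to0$, so the lower bound persists.\hfill$\blacksquare$

\end{document}
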